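# Sharp supersaturation for tree posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a tree poset of height $k$, let $q\ge k$, and let $N=\binom n{\lfloor n/2\rfloor}$. Jiang, Longbrake, Spiro and Yepremyan proved that, for fixed $\varepsilon>0$, a family of $(q-1+\varepsilon)N$ subsets of $[n]$ contains at least a constant times as many induced copies of $P$ as the $q$ middle levels do. We show that the constant can be taken to be $(1-o(1))\varepsilon^{w}$, for an explicit $w\le |P|-1$, whenever $\varepsilon\le1$ and $\varepsilon n\to\infty$. We give matching constructions for several classes of trees. It follows that the middle levels asymptotically minimise the number of copies of every tree poset, and that the induced extremal number of $P$ is $(k-1+O(1/n))N$.

## 1. Introduction

A *tree poset* is a finite poset whose Hasse diagram is a tree. Throughout, $P$ is a tree poset of height $k\ge2$, and $q\ge k$ is a fixed integer. An *induced embedding* of $P$ in $\mathcal F\subseteq2^{[n]}$ is a map $\phi:P\to\mathcal F$ such that $\phi(x)\subseteq\phi(y)$ if and only if $x\le y$. Its image is an *induced copy* of $P$.

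Let $N=\binom n{\lfloor n/2\rfloor}$. Let $\Sigma_q$ be the total size of the $q$ middle levels of $2^{[n]}$, and let $M^*(n,q,P)$ be the number of induced copies of $P$ in them. Let $\mathrm{La}(n,P)$ be the largest size of a family with no copy of $P$, induced or not, and let $\mathrm{La}^*(n,P)$ be the largest size of a family with no induced copy.

### Known results

Bukh [4] proved that $\mathrm{La}(n,P)=(k-1+O(1/n))N$. Boehnlein and Jiang [2] proved the induced version with a weaker error term:
$$\mathrm{La}^*(n,P)=\Big(k-1+O\big(\sqrt{\log n/n}\big)\Big)N .$$
The error term $O(1/n)$ was known in special cases, such as the three-element poset $V$ (Carroll and Katona [5]).

The best supersaturation theorem for general tree posets that we know of is the following. It confirmed, for trees, a conjecture of Gerbner, Nagy, Patkós and Vizer [8].

**Theorem (Jiang, Longbrake, Spiro and Yepremyan [9]).** *For every fixed $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, every family of size at least $(q-1+\varepsilon)N$ contains at least $\delta M^*(n,q,P)$ induced copies of $P$.*

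Ai, Liu and Song [1] recently proved supersaturation for connected graded posets inside a fixed window of levels, also for fixed $\varepsilon$ and with an unspecified constant. When $P$ is a chain, the minimum number of copies is known exactly, by work of Kleitman [11], Das, Gan and Sudakov [6], Dove, Griggs, Kang and Sereni [7], and Samotij [15].

### New results

Write $E(P)$ for the set of edges $xy$ of the Hasse diagram, always with $x<y$. A *ranking* is a strictly increasing map $r:P\to[q]$. For $1\le j<q$ put
$$e_j(r)=\#\{xy\in E(P): r(x)\le j<r(y)\},\qquad |r|=\sum_j e_j(r),\qquad w(r)=\max_j e_j(r).$$
Call $r$ *optimal* if it maximises $|r|$, and define
$$w=w(P,q)=\max\{w(r): r\text{ is optimal}\}.$$
Thus $1\le w\le|P|-1$.

For $0<\varepsilon\le1$, let $f(\varepsilon)$ be the minimum number of induced copies of $P$ in a family $\mathcal F\subseteq 2^{[n]}$ with
$$|\mathcal F|\ge(1-\varepsilon)\Sigma_{q-1}+\varepsilon\Sigma_q. \tag{1}$$
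Every family of size at least $(q-1+\varepsilon)N$ satisfies (1).

**Theorem 1.** *There are $c>0$ and $C>1$, depending only on $P$ and $q$, such that whenever $C/n\le\varepsilon\le1$,*
$$f(\varepsilon)\ \ge\ \big(1-(\varepsilon n)^{-c}\big)\,\varepsilon^{w}\,M^*(n,q,P).$$

Taking first $\varepsilon=1$, and then $q=k$ and $\varepsilon=C/n$, gives two consequences.

**Corollary 2.**

1. *For large $n$, every family of $\Sigma_q$ sets contains at least $(1-n^{-c})M^*(n,q,P)$ induced copies of $P$.*
2. $\mathrm{La}^*(n,P)=(k-1+O(1/n))N$.

Part 1 is an asymptotic Kleitman-type theorem for all tree posets. Part 2, whose lower bound comes from the $k-1$ middle levels, improves the theorem of Boehnlein and Jiang. Its error term cannot be improved in general, since $\mathrm{La}(n,V)\ge(1+\Omega(1/n))N$ by Katona and Tarján [10]. Hence the range of $\varepsilon$ in Theorem 1 is also optimal up to the value of $C$.

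The next theorem gives matching upper bounds.

**Theorem 3.** *The following hold uniformly for $C/n\le\varepsilon\le1$.*

*(a) If $w$ equals the number of maximal elements of $P$, or the number of minimal elements, then*
$$f(\varepsilon)=\big(1+O((\varepsilon n)^{-c})\big)\,\varepsilon^wM^*(n,q,P).$$
*This applies for every $q\ge k$ if $P$ has a least or a greatest element.*

*(b) Suppose that $P$ has height two, or that $q=k$ and all maximal chains of $P$ have $k$ elements. Then $f(\varepsilon)=\Theta(\varepsilon^wM^*(n,q,P))$.*

Our constructions bound the number of all injective order-preserving maps, so both theorems also hold if $f$ counts copies that need not be induced. We do not claim that the exponent $w$ is optimal outside the cases in Theorem 3.

### Method and conventions

We use a randomly permuted symmetric chain decomposition, an idea used for chains in [7], to define a Markov chain on $\mathcal F$. We then run this Markov chain along the tree. Counting with tree-indexed Markov chains is standard for graphs; see [12, 13]. The main new steps are to show that the random map is an induced embedding down to $\varepsilon=C/n$, and to count these embeddings without losing a constant factor. The construction for Theorem 3(b) adapts Talagrand's random monotone functions [16].

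Implied constants depend only on $P$ and $q$. The constant $C$ is chosen last, so $n$ and $\varepsilon n$ may be assumed large. Logarithms are natural.

## 2. Preliminaries

For an order-preserving map $\phi$ from a tree poset to $2^{[n]}$ and an edge $e=xy$, put $D_e=\phi(y)\setminus\phi(x)$. A *private element* of $e$ is an element of $D_e$ that lies in no $D_{e'}$ with $e'\ne e$.

*If every edge has a private element, then $\phi$ is an induced embedding.* Indeed, if $x\not\le y$, then the path from $x$ to $y$ traverses some edge downwards. Membership of a private element of that edge changes nowhere else on the path, so that element lies in $\phi(x)\setminus\phi(y)$. (A similar criterion is used in [14].)

For a ranking $r$, put
$$\mu(r)=\prod_{xy\in E(P)}\frac{(n/2)^{r(y)-r(x)}}{(r(y)-r(x))!}=\Theta(n^{|r|}).$$
Consider the order-preserving maps that send each $x$ to the $r(x)$-th of the $q$ middle levels. Choosing the images along the tree shows that there are $(1+O(1/n))N\mu(r)$ such maps. In all but an $O(1/n)$ fraction of them, the sets $D_e$ are pairwise disjoint. Hence
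$$|\mathrm{Aut}\,P|\cdot M^*(n,q,P)=(1+O(1/n))\,N\sum_{r\text{ optimal}}\mu(r). \tag{2}$$

### Chain matrices

Call a set $F$ *central* if $\big||F|-n/2\big|\le n^{0.6}$. By the Chernoff bound, only $O(N/n)$ sets are not central.

Fix a symmetric chain decomposition of $2^{[n]}$ [3]. We use only that it is a partition into $N$ chains, none of which skips a level. Apply a uniformly random permutation of $[n]$ to it. The *chain matrix* $A$ of a family $\mathcal G$ of central sets is defined as follows. For $F\subsetneq G$ in $\mathcal G$, the entry $A(F,G)$ is the probability that $F$ and $G$ are consecutive members of $\mathcal G$ on one of the chains. All other entries are zero.

**Lemma 4.** *Let $A$ be the chain matrix of $\mathcal G$.*

*(a) Every row sum and column sum of $A$ is at most $1$. The sum of all entries is at least $|\mathcal G|-N$.*

*(b) Let $\emptyset\ne S\subseteq[n]$ and $h\ge1$. In any one row or column, the entries $A(F,G)$ with $S\subseteq G\setminus F$ and $|G\setminus F|\le h$ sum to at most $(3h/n)^{|S|}$.*

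*(c) Let $1\le j\le q$. The $(F,G)$ entry of a product of $j$ chain matrices is at most $(1+O(n^{-0.4}))\,j!\,(2/n)^j$ if $|G\setminus F|=j$, and is $O(n^{-j-1})$ otherwise.*

*Proof.* A set has at most one successor and one predecessor on its chain. A chain containing $s$ members of $\mathcal G$ gives at least $s-1$ consecutive pairs. This proves (a).

Condition on the preimage of $F$ under the permutation. The elements added along the chain above $F$ then form an initial segment of a uniformly random ordering of $[n]\setminus F$. Since $n-|F|\ge n/3$, the first $h$ of them include $S$ with probability at most $(3h/n)^{|S|}$. The argument for columns is symmetric. This proves (b).

The same conditioning gives $A(F,G)\le\binom{n-|F|}{h}^{-1}$, where $h=|G\setminus F|$. This is the probability of reaching $G$ from $F$ by adding $h$ random elements. In a product of $j$ chain matrices, each choice of the sizes of the intermediate sets therefore contributes at most $\binom{n-|F|}h^{-1}$. So the $(F,G)$ entry is at most
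$$\binom{h-1}{j-1}\Big/\binom{n-|F|}{h}.$$
The entry vanishes for $h<j$. For $j\le h\le2n^{0.6}$ the bound is decreasing in $h$, as the ratio of consecutive values is $O(n^{-0.4})$. Its values at $h=j$ and $h=j+1$ give (c). ∎

### Weighted embeddings

Let $m\in\{q,q+1\}$. We use the notation $e_j(r)$, $w(r)$ and $\mu(r)$ also for rankings $r:P\to[m]$. Call such a ranking *stretched* if all minimal elements have rank $1$ and all maximal elements have rank $m$. Every optimal ranking is stretched.

For stretched $r$, form a tree poset $P_r$ by subdividing each edge $xy$ into $r(y)-r(x)$ edges. Extend $r$ to $P_r$ so that every edge joins consecutive ranks. There are then $e_j(r)$ edges between ranks $j$ and $j+1$. Every vertex of rank less than $m$ has an upper cover, and every vertex of rank greater than $1$ has a lower cover.

Let $\mathcal F$ be a family of central sets, and let $A_1,\dots,A_{m-1}$ be chain matrices of subfamilies of $\mathcal F$. The *weight* of a map $\phi:P_r\to\mathcal F$ is
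$$\mathrm{wt}(\phi)=\prod_{xy\in E(P_r)}A_{r(x)}(\phi(x),\phi(y)).$$
Let $W_r$ be the total weight of the induced embeddings of $P_r$ in $\mathcal F$. Let $I(\mathcal F)$ be the number of induced embeddings of $P$ in $\mathcal F$.

**Lemma 5.** *We have $I(\mathcal F)\ge(1-O(n^{-0.4}))\sum_r\mu(r)W_r$, where the sum is over stretched $r:P\to[m]$.*

*Proof.* An induced embedding of $P_r$ restricts to one of $P$. Fix an induced embedding $\phi$ of $P$, and let $W_r(\phi)$ be the total weight of its extensions to $P_r$. Then
$$W_r(\phi)=\prod_{xy\in E(P)}(A_{r(x)}\cdots A_{r(y)-1})(\phi(x),\phi(y)).$$
By Lemma 4(c), $\mu(r)W_r(\phi)\le1+O(n^{-0.4})$. Moreover, $\mu(r)W_r(\phi)=O(1/n)$ unless $|D_{xy}|=r(y)-r(x)$ for every $xy\in E(P)$. Since $P$ is connected, at most one stretched $r$ has this property. Thus $\sum_r\mu(r)W_r(\phi)\le1+O(n^{-0.4})$. Now sum over $\phi$. ∎

## 3. Random embeddings are induced

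Let $G_1\subsetneq\dots\subsetneq G_m$ be any random chain in $\mathcal F$, and let $r:P\to[m]$ be stretched. For a vertex $v$ of $P_r$, let $d(v)$ be its degree and let $p_v$ be the law of $G_{r(v)}$. For an edge $xy$ of $P_r$, let $p_{xy}$ be the law of $(G_{r(x)},G_{r(y)})$.

Define the *tree-indexed map* $\phi:P_r\to\mathcal F$ as follows. Choose a root $v$ and sample $\phi(v)$ from $p_v$. Then move away from the root, sampling each new image from the law of its edge, conditioned on the image of its parent. Each possible outcome has probability
$$\Pr(\phi)=\frac{\prod_{xy\in E(P_r)}p_{xy}(\phi(x),\phi(y))}{\prod_vp_v(\phi(v))^{d(v)-1}}. \tag{3}$$
This does not depend on the root. The vertex and edge marginals are $p_v$ and $p_{xy}$. Given $\phi(v)$, the branches of the tree at $v$ are independent.

**Lemma 6.** *Suppose that $|\mathcal F|\le qN$ and that, for each $j$, the law of $(G_j,G_{j+1})$ is entrywise at most $\lambda A_j/N$. Then $\phi$ is an induced embedding with probability $1-O((\lambda/n)^{1/4})$.*

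*Proof.* Put $\eta=(\lambda/n)^{1/4}$. We may assume $\eta\le1$. Call a vertex $v$ *light* if $p_v(\phi(v))<\eta/N$. Each vertex is light with probability at most $q\eta$. Put $D'_e=D_e$ if neither end of $e$ is light, and $D'_e=\emptyset$ otherwise.

For every vertex $v$, edge $e$, nonempty set $S$ and $h\ge 1$,
$$\Pr\big(S\subseteq D'_e,\ |D_e|\le h\ \big|\ \phi(v)\big)\le\frac\lambda\eta\Big(\frac{3h}n\Big)^{|S|}. \tag{4}$$
If $v$ is an end of $e$, this follows from Lemma 4(b). In general, condition also on the image of the end of $e$ nearest to $v$, and use the independence of branches.

Define the following set, which is determined by $\phi(v)$:
$$H_{v,e}=\{a\in[n]:\Pr(a\in D'_e\mid\phi(v))>\eta\}.$$
We claim that $|H_{v,e}|<L:=\lceil3/\eta\rceil$. Suppose this fails for some value of $\phi(v)$, and condition on that value. Take $L$ elements of $H_{v,e}$, and let $X$ count those that lie in $D'_e$. Then $\mathbb E\binom X3\ge\mathbb EX-2\ge1$. On the other hand, (4) with $h=2n^{0.6}$ gives
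$$\mathbb E\binom X3\le L^3\,\frac\lambda\eta\,(6n^{-0.4})^3=O(n^{-0.2}),$$
a contradiction. Hence $H_v=\bigcup_eH_{v,e}$ always has size $O(1/\eta)$.

Fix an edge $e=xy$ of $P_r$. If $\emptyset\ne D'_e\subseteq H_x\cup H_y$, then $|D_e|=O(1/\eta)$ and $D'_e$ meets $H_x$ or $H_y$. Apply (4) to single elements, once with $v=x$ and once with $v=y$. It shows that this event has probability $O(\lambda/(\eta^3n))=O(\eta)$.

So, with probability $1-O(\eta)$, the set $D_e\setminus(H_x\cup H_y)$ is nonempty. In that case let $a_e$ be its least element, which is determined by $\phi(x)$ and $\phi(y)$.

Let $e'\ne e$ be another edge, say on the same side of $e$ as $x$. Given $\phi(x)$, the set $D'_{e'}$ is independent of $\phi(y)$. Since $a_e\notin H_x$, the probability that $a_e$ is defined and lies in $D'_{e'}$ is at most $\eta$. A union bound shows that, with probability $1-O(\eta)$, no vertex is light and every edge has a private element. ∎

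## 4. A random chain in the family

Let $\mathcal F$ satisfy (1). Each of the $q$ middle levels has size $(1-O(1/n))N$. After passing to a subfamily, we may therefore assume that all members of $\mathcal F$ are central and that
$$(q-1+\varepsilon_0)N\le|\mathcal F|\le qN,\qquad\text{where }\varepsilon_0=\varepsilon-O(1/n)\ge\varepsilon/2.$$

Let $A$ be the chain matrix of $\mathcal F$, and let $\mathbf 1$ be the all-ones vector on $\mathcal F$. For $j\in[q]$ define
$$\delta=\frac{\mathbf 1^{\top}A^{q-1}\mathbf 1}{N},\qquad \ell_j=(A^{\top})^{j-1}\mathbf 1,\qquad u_j=A^{q-j}\mathbf 1 .$$
The functions $\ell_j$ and $u_j$ take values in $[0,1]$, and $\ell_1=u_q=\mathbf 1$.

Put $\sigma_j=\mathbf 1^\top A^j\mathbf 1$. By Lemma 4(a),
$$\sigma_j-\sigma_{j+1}=\mathbf 1^\top A^j(\mathbf 1-A\mathbf 1)\le\mathbf 1^\top(\mathbf 1-A\mathbf 1)\le N.$$
Hence $|\mathcal F|-jN\le\sigma_j\le|\mathcal F|$. In particular,
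$$\varepsilon_0\le\delta\le q. \tag{5}$$

Choose a random chain $(F_1,\dots,F_q)$ with law
$$p(F_1,\dots,F_q)=\frac1{\delta N}\prod_{j<q}A(F_j,F_{j+1}).$$
Put $z_j(F)=\ell_j(F)u_j(F)/\delta$. The marginals of $p$ are
$$\Pr(F_j=F)=\frac{z_j(F)}N,\qquad\Pr(F_j=F,\,F_{j+1}=G)=\frac{\ell_j(F)A(F,G)u_{j+1}(G)}{\delta N}. \tag{6}$$
Thus Lemma 6 applies with $\lambda=1/\delta$. This already proves Corollary 2(2).

Inside probabilities and expectations, the functions $\ell_j,u_j,z_j$ are evaluated at $F_j$, where they are positive. Call a bounded function $g:(0,1]\to\mathbb R$ *admissible* if $\Phi(u)=ug(u)$, extended by $\Phi(0)=0$, is convex on $[0,1]$.

**Lemma 7.** *Let $0<\theta\le1/2$.*

*(a) $\Pr(z_j<\theta)\le q\theta$.*

*(b) $\Pr(\max(\ell_j,u_j)<\theta)\le4\theta^2$.*

*(c) $\Pr(u_j<\theta u_i)\le\theta$ for $i<j$.*

*(d) $\mathbb Eg(u_j)\le\mathbb Eg(u_{j+1})$ for admissible $g$ and $j<q$.*

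*Proof.* Part (a) follows from (6) and $|\mathcal F|\le qN$.

For (b), note that
$$\sum_{F\in\mathcal F}(1-\ell_j(F))(1-u_j(F))=|\mathcal F|-\sigma_{j-1}-\sigma_{q-j}+\delta N\le(q-1)N-|\mathcal F|+\delta N\le\delta N.$$
So at most $4\delta N$ sets $F$ have $\max(\ell_j(F),u_j(F))<\theta$. Each of them equals $F_j$ with probability at most $\theta^2/(\delta N)$.

Part (c) follows from Markov's inequality, because
$$\mathbb E\frac{u_i}{u_j}\le\frac1{\delta N}\sum_{F,G}\ell_i(F)A^{j-i}(F,G)\,u_i(F)\le1.$$

For (d), recall that $u_j=Au_{j+1}$, that the row sums of $A$ are at most $1$, and that $\Phi(0)=0$. Jensen's inequality gives
$$\sum_F\ell_j(F)\Phi(u_j(F))\le\sum_{F,G}\ell_j(F)A(F,G)\Phi(u_{j+1}(G))=\sum_G\ell_{j+1}(G)\Phi(u_{j+1}(G)).$$
Divide by $\delta N$. ∎

## 5. Proof of Theorem 1

Put $T=(\delta n)^\gamma$, where the constant $0<\gamma\le1/4$ will be fixed in Case 2. By taking $C$ large, we may assume that $T$ is large. We prove that
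$$I(\mathcal F)\ge\Big(1-O\Big(\frac{\log T}T\Big)\Big)N\sum_{r}\delta^{w(r)}\mu(r), \tag{7}$$
where the sum is over stretched $r:P\to[q]$. For optimal $r$, (5) gives $\delta^{w(r)}\ge(1-O(1/(\varepsilon n)))\varepsilon^w$. So (2) and (7) imply Theorem 1 with $c=\gamma/2$.

Let $\mathcal F_j=\{F\in\mathcal F:z_j(F)\ge1/T\}$. If no $\mathcal F_j$ is much larger than $N$, we obtain (7) from convexity. Otherwise we build a longer random chain, which gives many more copies than we need.

### Case 1: $|\mathcal F_j|\le(1+1/T)N$ for all $j$

Fix a stretched $r:P\to[q]$, write $\omega=w(r)$, and take all the matrices $A_j$ equal to $A$. By Lemma 5, it suffices to show that $W_r\ge(1-O(\log T/T))\,\delta^\omega N$.

**Step 1: reduction to an expectation.** Let $\phi$ be the tree-indexed map of the chain $(F_1,\dots,F_q)$. For $v\in P_r$ write $\ell_v=\ell_{r(v)}(\phi(v))$, and define $u_v$ and $z_v$ in the same way. If $v$ has $d^-(v)$ lower covers and $d^+(v)$ upper covers, put
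$$a_v=\max(d^-(v)-1,0),\qquad b_v=\max(d^+(v)-1,0).$$
Substitute (6) into (3). We have $\sum_v(d(v)-1)=|E(P_r)|-1$. Also $\ell_v=1$ when $d^-(v)=0$, and $u_v=1$ when $d^+(v)=0$. Therefore
$$\frac{\mathrm{wt}(\phi)}{\Pr(\phi)}=\delta^\omega N\cdot Z,\qquad\text{where }Z=\delta^{1-\omega}\prod_v\ell_v^{a_v}u_v^{b_v}.$$

Let $\mathcal E$ be the event that $\phi$ is an induced embedding and that every $v$ satisfies $z_v\ge1/T$ and $\max(\ell_v,u_v)\ge1/T$. Lemmas 6 and 7 give $\Pr(\mathcal E)=1-O(1/T)$. Moreover $W_r\ge\delta^\omega N\,\mathbb E[Z1_{\mathcal E}]$. So it suffices to find a random variable $X$ such that
$$|X|=O(\log T)\text{ always},\qquad\mathbb EX\ge-O(\log T/T),\qquad Z\ge1+X\text{ on }\mathcal E. \tag{8}$$
Indeed, (8) gives $\mathbb E[Z1_{\mathcal E}]\ge1+\mathbb EX-O(\log T)\Pr(\mathcal E^c)\ge1-O(\log T/T)$.

**Step 2: two estimates in expectation.** Let $\zeta(z)$ be $\log z$ truncated to the interval $[-\log T,\log T]$. For $z\ge1/T$ we have $\zeta(z)\ge1-1/z$. By (6), Lemma 7(a) and the assumption of Case 1,
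$$\mathbb E\zeta(z_j)\ge\Pr(z_j\ge1/T)-\frac{|\mathcal F_j|}N-\frac{q\log T}T\ge-O\Big(\frac{\log T}T\Big). \tag{9}$$

Write $e_j=e_j(r)$ for $1\le j<q$. Let $e_0$ and $e_q$ be the numbers of vertices of rank $1$ and rank $q$, respectively. Then $e_j\le\omega$ for all $0\le j\le q$. Counting edges gives
$$\sum_{v:\,r(v)=j}(b_v-a_v)=e_j-e_{j-1}\quad(1\le j\le q),\qquad\sum_vb_v=e_q-1. \tag{10}$$

For a function $g$ on $(0,1]$, define the random variables
$$U=\sum_va_v\big(\zeta(z_v)-1/T\big),\qquad Y[g]=(\omega-e_q)g(1)+\sum_v(b_v-a_v)g(u_v).$$
Put $\bar g_j=\mathbb Eg(u_j)$, so that $\bar g_q=g(1)$. By (10) and summation by parts,
$$\mathbb EY[g]=(\omega-e_0)\bar g_1+\sum_{j=1}^{q-1}(\omega-e_j)(\bar g_{j+1}-\bar g_j).$$
If $g$ is admissible, the last sum is nonnegative by Lemma 7(d). Since $u_1=\delta z_1$, this and (9) give, for admissible $g$,
$$\mathbb EY[g]\ge0\quad\text{if }g\ge0, \tag{11}$$
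$$\mathbb E\big(U+Y[g]\big)\ge-O(\log T/T)\quad\text{if }g(u)\ge\zeta(u/\delta)\text{ for all }u. \tag{12}$$

**Step 3: a pointwise estimate.** Suppose that a function $g$ and an outcome $\phi$ satisfy, for every $v$,
$$\log u_v\ge\log\delta+g(u_v),\qquad\log\ell_v\ge\zeta(z_v)-g(u_v)-1/T. \tag{13}$$
At a vertex of rank $q$, the first inequality says $\log(1/\delta)\ge g(1)$. Using the second identity in (10), we obtain
$$\log Z\ge U+(\omega-e_q)\log(1/\delta)+\sum_v(b_v-a_v)g(u_v)\ge U+Y[g]. \tag{14}$$

To verify (13) we will use two facts. First, $\log\ell_v=\log z_v-\log(u_v/\delta)$. Second, on $\mathcal E$ we have $u_v/\delta\ge z_v\ge1/T$, and hence $\log z_v\ge\zeta(z_v)$.

Let $K\ge5$ be a constant depending only on $P$ and $q$, to be chosen in Step 5.

**Step 4: the range $\delta\ge T^{-K}$.** Take $g(u)=\log\max(u/\delta,1/T)$. This function is admissible, since $ug(u)$ is a maximum of two convex functions. It satisfies $|g|\le K\log T$ and $g(u)\ge\zeta(u/\delta)$, and (13) holds on $\mathcal E$. By (12), (14) and $e^x\ge1+x$, the variable $X=U+Y[g]$ satisfies (8).

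**Step 5: the range $\delta<T^{-K}$.** The function used in Step 4 is now too large for (8). We replace most of its growth by a single jump, and use the fact that the jump contributes an integer multiple of its height to $Y$.

For $t>0$ let $J_t=Y[1_{[t,\infty)}]$. This is an integer-valued random variable with $|J_t|=O(1)$. Put $s=T^{-2}$. The function
$$\max(1-s/u,0)=\int_s^\infty1_{[t,\infty)}(u)\,\frac{s\,dt}{t^2}$$
is admissible and nonnegative. So (11) gives $\int_s^\infty(\mathbb EJ_t)\,s\,t^{-2}\,dt\ge0$. The measure $s\,t^{-2}dt$ has total mass $1$ on $[s,\infty)$, and mass $1/T$ on $(1/T,\infty)$. We can therefore fix $t\in[T^{-2},T^{-1}]$ such that $J=J_t$ satisfies
$$\mathbb EJ\ge-O(1/T). \tag{15}$$

Define
$$\kappa(z)=\begin{cases}\log\max(z,1/T),&z\le T^2,\\ 2\log T+1-T^2/z,&z\ge T^2,\end{cases}\qquad\psi(u)=\kappa(u/\delta)+\log\max(u/t,1).$$
The function $z\kappa(z)$ is convex, since it is convex up to $T^2$ and then follows its tangent line. Hence $\psi$ is admissible. Also $\psi(u)\ge\zeta(u/\delta)$ and $|\psi|\le4\log T+1$.

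Put $S=U+Y[\psi]$. By (12), $\mathbb ES\ge-O(\log T/T)$. Moreover $|S|\le R-1$, where $R=K_0\log T$ for a constant $K_0$ that does not depend on $K$. Choose $K=K_0+5$. Then
$$\Lambda:=\log\frac t{T^2\delta}-1\ge(K-4)\log T-1\ge R.$$

Let $g=\psi+\Lambda1_{[t,\infty)}$, and note that $T^2\delta<t$. We check (13) on $\mathcal E$ in three ranges.

- If $u_v\le T^2\delta$, then $g(u_v)=\log(u_v/\delta)$, and (13) holds.
- If $T^2\delta<u_v<t$, then $2\log T\le g(u_v)\le\log(u_v/\delta)$. Since $u_v<1/T$, the event $\mathcal E$ gives $\ell_v\ge1/T$. So $\log\ell_v+g(u_v)\ge\log T\ge\zeta(z_v)$, and (13) holds.
- If $u_v\ge t$, then $g(u_v)=\log(u_v/\delta)-T^2\delta/u_v$. Here $T^2\delta/u_v\le T^4\delta\le1/T$, and (13) holds.

By (14), $\log Z\ge S+\Lambda J$ on $\mathcal E$. We deduce that
$$Z\ge1+S+RJ\quad\text{on }\mathcal E.$$
If $J\ge0$, this follows from $e^x\ge1+x$ and $\Lambda\ge R$. If $J\le-1$, the right side is at most $0$. By (15), the variable $X=S+RJ$ satisfies (8). This completes Case 1.

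### Case 2: $|\mathcal F_i|>(1+1/T)N$ for some $i$

**Step 1: regular chains.** Put $\theta=T^{-3}$. For $\tau\in[q-1]$, call a chain $(F_1,\dots,F_q)$ *$\tau$-regular* if
$$z_j(F_j)\ge\theta\text{ for all }j,\qquad\ell_j(F_j)\ge\theta^2\text{ for }j\le\tau,\qquad u_j(F_j)\ge\theta^2\text{ for }j>\tau.$$
With probability $1-O(\theta)$ under $p$, none of the events in Lemma 7(a)–(c) occurs. In that case, take the largest $\tau\le q-1$ with $\ell_1,\dots,\ell_\tau\ge\theta$. Either $\tau+1=q$ or $\ell_{\tau+1}<\theta$, and in both cases $u_{\tau+1}\ge\theta$. Hence $u_j\ge\theta^2$ for all $j>\tau$, and the chain is $\tau$-regular.

**Step 2: a longer chain.** Let $B$ be the chain matrix of $\mathcal F_i$. Its entries sum to at least $N/T$. Choose a pair $(F_i,F'_i)$ with probability proportional to $B(F_i,F'_i)$. Each of the two sets takes a given value $F\in\mathcal F_i$ with probability at most $T/N\le T^2z_i(F)/N$.

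Extend the two sets to chains $(F_1,\dots,F_q)$ and $(F'_1,\dots,F'_q)$, each according to $p$ conditioned on its $i$-th term. Each chain has law at most $T^2p$, so with probability $1-O(1/T)$ both are regular. Hence there are $\tau,\tau'$ such that, with probability $\Omega(1)$, the first chain is $\tau$-regular and the second is $\tau'$-regular. Condition on this event, and consider the random chain of length $q+1$
$$F_1\subsetneq\dots\subsetneq F_i\subsetneq F'_i\subsetneq\dots\subsetneq F'_q. \tag{16}$$

Associate the matrix $B$ with the step $(F_i,F'_i)$, and the matrix $A$ with all other steps. The law of $(F_i,F'_i)$ is at most $O(T)B/N$. The law of any other step is at most $O(T^2)$ times the corresponding law in (6). So Lemma 6 applies with $\lambda=O(T^2/\delta)$.

Regularity gives a finer bound. The step $(F_j,F_{j+1})$ takes the value $(F,G)$ with probability at most $T^{O(1)}\rho A(F,G)/N$, where
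$$\rho=\begin{cases}z_{j+1}(G),&j<\tau,\\1/\delta,&j=\tau,\\z_j(F),&j>\tau.\end{cases} \tag{17}$$
The same holds for $(F'_j,F'_{j+1})$ with $\tau'$ in place of $\tau$.

Say that a step *charges* its upper end in the first case of (17), and its lower end in the third. The step $(F_i,F'_i)$ charges neither end. A term $F_j$ is charged from below only if $j\le\tau$, and from above only if $j>\tau$; the same holds for $F'_j$ and $\tau'$. Thus no term of (16) is charged from both sides, and its first and last terms are not charged at all.

**Step 3: counting.** Fix a stretched $r:P\to[q]$, put $\omega=w(r)$, and choose $j_0$ with $e_{j_0}(r)=\omega$. Increase all ranks above $j_0$ by one. This gives a stretched ranking $r':P\to[q+1]$ with $w(r')=\omega$ and $\mu(r')=\Theta(n^\omega\mu(r))$.

Let $\phi$ be the tree-indexed map on $P_{r'}$ given by (16). For a vertex $v$, put $z_v=z_j(\phi(v))$, where $F_j$ or $F'_j$ is the term of (16) in position $r'(v)$. Regularity gives $z_v\ge\theta$. Since $\sum_Fz_j(F)=N$, the event $p_v(\phi(v))<z_v/(TN)$ has probability at most $1/T$. Together with Lemma 6, this shows that with probability at least $1/2$, the map $\phi$ is an induced embedding and $p_v(\phi(v))\ge z_v/(TN)$ for all $v$.

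Each edge of $P_{r'}$ inherits the bound and the charge of its step. Let $c_v$ be the number of edges that charge $v$. Every vertex has an incident edge that does not charge it, so $c_v\le d(v)-1$. At most $2\omega$ edges fall under the middle case of (17). Since $\delta\le q$ and $z_v\ge T^{-3}$, formula (3) shows that every $\phi$ as above satisfies
$$\Pr(\phi)\le T^{O(1)}\,\frac{\mathrm{wt}(\phi)}{\delta^{2\omega}N}\prod_vz_v^{\,c_v-d(v)+1}\le T^{O(1)}\,\frac{\mathrm{wt}(\phi)}{\delta^{2\omega}N}.$$
Summing over these $\phi$ gives $W_{r'}\ge T^{-O(1)}\delta^{2\omega}N$. By Lemma 5,
$$I(\mathcal F)\ge T^{-O(1)}(\delta n)^\omega\cdot N\delta^\omega\mu(r).$$
The exponent $O(1)$ does not depend on $\gamma$, while $(\delta n)^\omega\ge T^{1/\gamma}$. For small enough $\gamma$, we get $I(\mathcal F)\ge TN\delta^{w(r)}\mu(r)$ for every stretched $r$. There are only $O(1)$ rankings and $T$ is large, so (7) follows. This proves Theorem 1. ∎

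## 6. Proof of Theorem 3

Theorem 1 gives the lower bounds. Both constructions lie in the $q$ middle levels. We number these levels $1,\dots,q$ and denote the sizes of their members by $n_1<\dots<n_q$. Put $M=|\mathrm{Aut}\,P|\cdot M^*(n,q,P)$.

### Part (a)

By symmetry, suppose that $P$ has $w$ maximal elements. Take the lowest $q-1$ levels, together with a uniformly random subfamily of level $q$ that is just large enough for (1) to hold. This subfamily has density $\varepsilon_1=\varepsilon+O(1/n)$ in its level. It contains any $s$ given sets with probability at most $\varepsilon_1^s$. So the expected number of injective order-preserving maps from $P$ into the family is at most
$$(1+O(1/n))\,N\sum_r\varepsilon_1^{|r^{-1}(q)|}\mu(r),$$
where the sum is over all rankings.

By (2), the optimal rankings contribute $(1+O(1/(\varepsilon n)))\varepsilon^wM$. Now let $r$ be non-optimal, with $s$ maximal elements below rank $q$. Raising these elements to rank $q$ increases $|r|$ by at least $s$, so $|r|$ is at least $\max(s,1)$ below the optimum. Thus $r$ contributes
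$$O\big(\varepsilon^{w-s}n^{-\max(s,1)}M\big)=O\big(\varepsilon^wM/(\varepsilon n)\big).$$
This proves the upper bound.

If $P$ has a least element, then every other vertex of $P_r$ has exactly one lower cover. So for stretched $r$ we have $e_1(r)\le\dots\le e_{q-1}(r)$, and $e_{q-1}(r)$ is the number of maximal elements. This number therefore equals $w$. The case of a greatest element is symmetric.

### Part (b)

If $\varepsilon\ge1/100$, take all $q$ levels. Otherwise put $b=\lceil32\varepsilon n\rceil$ and fix $1\le i<j\le q$. Declare each $b$-subset of $[n]$ to be a *term*, independently, with probability $\frac12\binom{n_j}b^{-1}$. Form $\mathcal F$ from the $q$ middle levels by deleting

- every set in level $i$ that contains a term, and
- every set in level $j$ that contains no term.

**Claim.** *Let $Q$ be $P$ or $V$, and let $r:Q\to[q]$ be a ranking. Call an edge $xy$ special if $(r(x),r(y))=(i,j)$, and let $s$ be the number of special edges. The expected number of order-preserving maps $\phi:Q\to\mathcal F$ with $|\phi(x)|=n_{r(x)}$ for all $x$ is $O(\varepsilon^sn^{|r|}N)$.*

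*Proof.* Such a map is determined by the image of a root and a word of $|r|$ letters from $[n]$ that lists the sets $D_e$. Suppose its image lies in $\mathcal F$. Then for each special edge $e=xy$, some term $S_e$ is contained in $\phi(y)$ but not in $\phi(x)$. So $S_e$ contains a letter $a_e\in D_e$.

Fix the positions of the letters $a_e$ in the word, which can be done in $O(1)$ ways. There are $O(n^{|r|-s+s'})$ words with exactly $s'$ distinct letters in these positions. Fix a map given by such a word, and choose $s'$ special edges whose letters are distinct.

Partition these edges according to which of their terms coincide, again in $O(1)$ ways. For a block of $h$ edges, the common term is a $b$-subset of a given $n_j$-set and contains $h$ given elements. There are at most $(b/n_j)^h\binom{n_j}b$ candidates for it. Distinct sets are terms independently, so the required terms exist with probability $O(\varepsilon^{s'})$. The claim follows because $n^{-(s-s')}\varepsilon^{s'}\le\varepsilon^s$. ∎

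Let $X$ be the proportion of the pairs $F\subset G$ in levels $i$ and $j$ for which both sets lie in $\mathcal F$. At least one set of every such pair lies in $\mathcal F$. So the densities of $\mathcal F$ in these two levels sum to $1+X$, and
$$|\mathcal F|\ge(q-1+X-O(1/n))N.$$

Fix such a pair and an element $a\in G\setminus F$. With probability at least $1/2$, the set $F$ contains no term. Independently, with probability at least $1-e^{-b/(2n_j)}\ge b/(4n)$, the set $G$ contains a term that includes $a$. Hence $\mathbb EX\ge b/(8n)\ge4\varepsilon$.

Apply the Claim to $V$, with one element of rank $i$ below two elements of rank $j$. Together with the Cauchy–Schwarz inequality, it gives $\mathbb EX^2=O(\varepsilon^2)$. By the Paley–Zygmund inequality, $X\ge2\varepsilon$ with probability $\Omega(1)$. On that event $\mathcal F$ satisfies (1).

It remains to choose $i$ and $j$.

- If $q=k$ and all maximal chains of $P$ have $k$ elements, then there is exactly one ranking $r$. Choose $i$ with $e_i(r)=w$, and let $j=i+1$. There are then $w$ special edges.
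- If $P$ has height two, choose $(i,j)=(1,q)$. Here $w=|P|-1$ and $M=\Theta(n^{(q-1)w}N)$. For any ranking, a special edge contributes the factor $\varepsilon n^{q-1}$ to $\varepsilon^sn^{|r|}$. Any other edge contributes at most $n^{q-2}\le\varepsilon n^{q-1}$.

In both cases the Claim shows that the expected number of injective order-preserving maps $P\to\mathcal F$ is $O(\varepsilon^wM)$. By Markov's inequality, some outcome satisfies (1) and admits only $O(\varepsilon^wM)$ such maps. ∎
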